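# Tanaka's formula from three derivatives and two line segments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montanari and Tse showed that the conditional entropy of sparsely spread binary CDMA converges to Tanaka's formula when the load is below $\alpha_{\rm s}\approx1.49$. We give a short proof that works at every load. The derivatives of the entropy in the number of users, the number of chips and the noise variance are all controlled by one random variable, the Fisher information of a fresh chip. Integrating along one line segment gives the upper bound, and integrating along another gives the lower bound. The proof uses neither belief propagation nor concentration estimates.

## 1. The theorem

There are $K$ users and $N$ chips, with $K/N\to\alpha>0$. The input $X$ is uniform on $\{\pm1\}^K$. Independently, each user draws a degree $d\sim\mathrm{Poi}(\ell)$, capped at $N$, and a uniformly random set of $d$ chips. Her signature has independent uniform entries $\pm\ell^{-1/2}$ on that set and vanishes elsewhere. The signatures form the columns of a matrix $\mathbb S$. The receiver sees $\mathbb S$ and $\mathbf Y=\mathbb SX+\mathbf W$, where $\mathbf W\sim\mathcal N(0,\sigma^2I_N)$. Entropies are in nats, and we put
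$$h_{N,\ell}=K^{-1}H(X\mid \mathbb S,\mathbf Y).$$

Let $Z$ be standard normal and let $\lambda_q=[\sigma^2+\alpha(1-q)]^{-1}$. Tanaka's formula [1] is $h_{\rm RS}=\sup_{q\in[0,1]}h_{\rm RS}(q)$, where
$$h_{\rm RS}(q)=\mathbb E\log2\cosh\big(\lambda_q+\sqrt{\lambda_q}\,Z\big)-\frac{\lambda_q(1+q)}2-\frac1{2\alpha}\log\Big(1+\frac{\alpha(1-q)}{\sigma^2}\Big).$$

**Theorem.** For all $\alpha>0$ and $\sigma^2>0$,
$$\lim_{\ell\to\infty}\limsup_{N\to\infty}h_{N,\ell}=\lim_{\ell\to\infty}\liminf_{N\to\infty}h_{N,\ell}=h_{\rm RS}.$$

This is Theorem 1 of Montanari and Tse [2], without their hypothesis $\alpha<\alpha_{\rm s}$.

### Previous proofs

*Proofs through an algorithm.* Montanari and Tse [2] pass to a limiting tree and analyse belief propagation (BP) by density evolution and an iterated central limit theorem. They combine this with an area theorem and a combinatorial estimate at zero noise. Guo and Wang [3, 4] instead sandwich the posterior between BP and a genie-aided version of BP. For dense Gaussian signatures one can use the state evolution of approximate message passing, as remarked in [7]. These arguments do not give the formula across a phase transition.

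*Proofs that allow a phase transition.* These concern dense signatures.

- Korada and Macris [5] proved the lower bound on the entropy by interpolation and concentration.
- Barbier, Dia, Macris and Krzakala [6] obtained equality using spatial coupling, and Reeves and Pfister [7] did so using a conditional central limit theorem. Both impose conditions on the fixed-point equation.
- The simplest proof of this kind that I know is the adaptive interpolation of Barbier and Macris [8]. It needs a perturbing side channel, concentration of the free energy, concentration of the overlap, and an adaptively chosen path.

To transfer these results to sparse signatures, one also needs the Lindeberg argument of Korada and Montanari [9].

### What is new

The statement at all loads can be assembled from [8] and [9], so the contribution here is the proof. It uses no trees, iteration, fixed-point analysis, zero-noise estimate, side channel, concentration or universality theorem. It consists of two lemmas and two integrations, and relies only on the standard facts in Section 2.

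The step that I believe is new is to take a Fisher information $J$, rather than the overlap, as the order parameter. Stam's inequality then bounds the information in a new chip in the direction the cavity method needs. Both final inequalities hold for every value of $J$, so we never have to determine $J$ or show that it concentrates.

Several ideas are borrowed. The upper bound follows the Aizenman–Sims–Starr scheme [10], used for inference in [11, 12]. The lower bound is an interpolation in the spirit of Guerra [13] and of [5]. Obtaining approximate independence from second differences of entropy goes back to [14] and [7]. Lemma 1 is an instance of Le Cam's local asymptotic normality, and the score function also determines the effective noise level in [4].

## 2. Standard facts

Let $\xi$ be a uniform sign independent of $Z$, and set
$$\psi(\lambda)=H(\xi\mid\sqrt\lambda\,\xi+Z)=\mathbb E\log2\cosh(\lambda+\sqrt\lambda Z)-\lambda,\qquad m(\lambda)=\mathbb E\operatorname{Var}(\xi\mid\sqrt\lambda\,\xi+Z).$$
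Write $h_2$ for the binary entropy function. Besides the chain rule and Pinsker's inequality, we use four facts.

**(A) The I-MMSE identity** [15]. Let $X$ take finitely many values, and let $Y=u(X)+W$ with independent $W\sim\mathcal N(0,vI_n)$. Then $H(X\mid Y)$ is continuously differentiable in $v>0$, and
$$\frac{d}{dv}H(X\mid Y)=\frac1{2v^2}\sum_{c=1}^n\mathbb E\operatorname{Var}(W_c\mid Y).$$
In particular $\psi'=-m/2$. Since $m$ is decreasing, $\psi$ is convex.

**(B) Stam's inequality** [16]. A smooth density $p$ on $\mathbb R$ with finite variance and Fisher information $j=\int p'^2/p$ has differential entropy at least $\frac12\log(2\pi e/j)$.

We use it in the following setting. Let $U$ be a real random variable, let $T$ be side information, and let $Y=U+W$ with $W\sim\mathcal N(0,v)$ independent of $(T,U)$. Let $p_T$ be the density of $Y$ given $T$. Bayes' rule gives
$$\frac{p_T(Y+\theta)}{p_T(Y)}=\mathbb E\big[e^{-\theta W/v-\theta^2/(2v)}\,\big|\,T,Y\big].\tag{1}$$
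Define the score and the *Fisher information of $Y$ given $T$* by
$$\rho=-\frac{p_T'(Y)}{p_T(Y)}=\frac{\mathbb E[W\mid T,Y]}v,\qquad J=\mathbb E\rho^2\in(0,1/v].$$
Then, for bounded $U$,
$$\mathbb E\operatorname{Var}(W\mid T,Y)=v-v^2J,\qquad I(U;Y\mid T)\ge-\tfrac12\log(vJ).\tag{2}$$
The identity is the law of total variance. For the inequality, apply Stam's inequality to $p_T$, subtract the noise entropy $\frac12\log(2\pi ev)$, and average over $T$ using Jensen's inequality.

**(C) Continuity of the entropy of a bit.** If $\xi,\xi'$ are bits and the pairs $(\xi,O)$ and $(\xi',O')$ are at total variation distance $\epsilon$, then
$$|H(\xi\mid O)-H(\xi'\mid O')|\le h_2(\epsilon)+\epsilon\log2.$$
Indeed, couple the pairs to agree outside an event $A$ of probability $\epsilon$. Then $H(\xi\mid O)\le h_2(\epsilon)+H(\xi\mid O,1_A)\le h_2(\epsilon)+\epsilon\log2+H(\xi'\mid O')$.

**(D) Poisson variables.** If $n\sim\mathrm{Poi}(\mu)$ and $f$ grows at most polynomially, then
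$$\frac d{d\mu}\mathbb Ef(n)=\mathbb E[f(n+1)-f(n)],\qquad \mathbb E[nf(n-1)]=\mu\,\mathbb Ef(n).$$
By unimodality, $d_{\rm TV}(n,n+j)\le j\max_i\mathbb P(n=i)\le j/\sqrt\mu$.

## 3. One bit seen through many weak observations

**Lemma 1.** Fix $b,v>0$. Let $(T_j,Y_j)_{j\ge1}$ be independent copies of a pair $(T,Y)$ as in (B), with Fisher information $J$. Independently, let $L\sim\mathrm{Poi}(b\ell)$ and let $\xi$ be a uniform sign. Then, uniformly over the law of $(T,U)$,
$$H\big(\xi\,\big|\,L,\ (T_j,\,Y_j+\xi/\sqrt\ell)_{j\le L}\big)-\psi(bJ)\longrightarrow0\qquad(\ell\to\infty).$$

*Proof.* Since $J\le1/v$ and $\psi$ is continuous on $[0,\infty)$, it suffices to consider a sequence $\ell\to\infty$, with varying laws, along which $bJ$ tends to some $\lambda\ge0$.

Condition on $\xi$ and put $\theta=2\xi/\sqrt\ell$. The posterior log-odds against the true value of $\xi$ are $\Lambda=\sum_{j\le L}\log R_j$, where the $R_j$ are independent copies of the ratio $R$ in (1). Conditional expectation is a contraction in $L^3$, so $\|\rho\|_3\le\|W\|_3/v$ and
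$$\|R-1+\theta\rho\|_3\le\big\|e^{-\theta W/v-\theta^2/(2v)}-1+\theta W/v\big\|_3=O(\theta^2).$$
Hence, with constants depending only on $v$,
$$\mathbb ER=1,\qquad\mathbb E(R-1)^2=\theta^2J+O(|\theta|^3),\qquad\mathbb E|R-1|^3=O(|\theta|^3).$$

Fix a purely imaginary $z$. For all $x>0$,
$$x^z=1+z(x-1)+\tfrac12z(z-1)(x-1)^2+O_z(|x-1|^3).$$
This follows from Taylor's theorem when $|x-1|\le\frac12$, and from $|x^z|=1$ otherwise. Therefore
$$\mathbb Ee^{z\Lambda}=\exp\big(b\ell\,(\mathbb ER^z-1)\big)\longrightarrow e^{2\lambda z(z-1)}.$$
So $\Lambda$ converges in law to $\mathcal N(-2\lambda,4\lambda)$, which is the law of the same log-odds for the channel $\sqrt\lambda\,\xi+Z$. The conditional entropy is the mean of the bounded continuous function $h_2(1/(1+e^\Lambda))$ of $\Lambda$. It therefore tends to $\psi(\lambda)$. ∎

## 4. Three derivatives

Fix $N>\ell$. We let the number of users, the number of chips and the noise variance vary separately, while keeping the law of a signature entry fixed.

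Let $X$ be uniform on $\{\pm1\}^k$. A *chip* is a pair $(S,Y)$ with $Y=S\cdot X+W$ and $W\sim\mathcal N(0,v)$. The $k$ entries of $S$ are independent. They equal $\pm\ell^{-1/2}$ with probability $\ell/(2N)$ each, and $0$ otherwise. Different chips share $X$ and have independent $S$ and $W$. Define
$$G(k,n,v)=H(X\mid n\text{ chips}),\qquad g(k,n)=G(k,n,v)-G(k,n+1,v).$$

Chips are independent given $X$, so
$$0\le g(k,n)\le I(X;Y\mid S)\le\tfrac12\mathbb E\log(1+|S|^2/v)\le\frac k{2Nv}.\tag{3}$$
Now add one more user, with bit $\xi$. Once $\xi$ is known, its contribution can be subtracted from every chip. The chain rule therefore gives
$$G(k+1,n,v)-G(k,n,v)=H(\xi\mid n\text{ chips of the enlarged system})\in[0,\log2].\tag{4}$$

For $a,b,v>0$, take independent $k\sim\mathrm{Poi}(aN)$ and $n\sim\mathrm{Poi}(bN)$, and set
$$\Phi(a,b,v)=N^{-1}\,\mathbb E\,G(k,n,v).$$
We have $0\le G\le k\log2$, and $0\le\partial_vG\le n/(2v)$ by (A). Hence $0\le\Phi\le a\log2$, and $\Phi$ is $C^1$ and can be differentiated term by term.

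Let $D$ denote the data, consisting of $k$, $n$ and the $n$ chips. Let $(S,Y)$ be a fresh chip. Conditionally on $D$, we are in the setting of (B) with $T=S$ and $U=S\cdot X$. Let $J=J(D)$ be the corresponding Fisher information:
$$J=v^{-2}\,\mathbb E\big[\,\mathbb E[W\mid D,S,Y]^2\,\big|\,D\big].$$

**Lemma 2.** At every point $(a,b,v)$,
$$\partial_b\Phi\le\tfrac12\mathbb E\log(vJ),\qquad\partial_v\Phi=\frac b2\Big(\frac1v-\mathbb EJ\Big),\qquad\partial_a\Phi=\mathbb E\psi(bJ)+r,$$
where $r=r_{N,\ell}(a,b,v)$ satisfies $|r|\le\log2$ and $\lim_{\ell\to\infty}\limsup_{N\to\infty}|r|=0$.

*Proof.* **Chips.** By (D), and by (2) applied conditionally on $D$,
$$\partial_b\Phi=-\mathbb E\,g(k,n)=-I(U;Y\mid S,D)\le\tfrac12\mathbb E\log(vJ).$$

**Noise.** Each of the $n$ chips is a fresh chip relative to the other $n-1$. Write $\bar J(k,n)=\mathbb E[J\mid k,n]$. Then (A) and (2) give
$$\partial_vG(k,n,v)=\frac n2\Big(\frac1v-\bar J(k,n-1)\Big).$$
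Average this using the second identity in (D).

**Users.** By (D) and (4), $\partial_a\Phi$ is the entropy of the extra bit $\xi$ given the data of the enlarged system. Both it and $\psi$ lie in $[0,\log2]$, so $|r|\le\log2$.

By Poisson thinning, the extra user has a nonzero entry in $L\sim\mathrm{Poi}(b\ell)$ chips, and a zero entry in an independent number $n'\sim\mathrm{Poi}(b(N-\ell))$ of chips. Multiply each of the $L$ chips by the sign of her entry. Since $(S,W)$ is symmetric, these signs are then independent of everything else and can be discarded. The observation now consists of:

- the data of a $k$-user system with $n'$ chips;
- the pairs $(S_j,\,Y_j+\xi/\sqrt\ell)_{j\le L}$, where $C_j=(S_j,Y_j)$ are fresh chips of that system.

We make two changes to this experiment. For fixed $\ell$, each changes its law by $o(1)$ in total variation as $N\to\infty$. By (C), each then changes the conditional entropy of $\xi$ by $o(1)$.

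First, replace $n'$ by $n\sim\mathrm{Poi}(bN)$, so that the first item becomes $D$. This adds an independent $\mathrm{Poi}(b\ell)$ variable to $n'$. By (D), the cost is at most $b\ell/\sqrt{b(N-\ell)}$.

Second, make $C_1,\dots,C_L$ independent given $D$, keeping their conditional marginals. For a fixed value of $L$, the relative entropy of the old law with respect to the new one is
$$\begin{aligned}\sum_{j=1}^LI(C_j;C_{<j}\mid D)&=\sum_{j=1}^L\big[I(X;C_j\mid D)-I(X;C_j\mid D,C_{<j})\big]\\&=\sum_{j=1}^L\mathbb E\big[g(k,n)-g(k,n+j-1)\big]\ \le\ \frac a{2v}\cdot\frac{L^2}{\sqrt{bN}}.\end{aligned}$$
The first equality holds because the chips are independent given $(X,D)$. The inequality uses (3) and the total variation bound in (D). Since $\mathbb EL^2$ does not depend on $N$, Pinsker's inequality shows that this change also costs $o(1)$.

After both changes, and conditionally on $D$, the experiment is exactly that of Lemma 1, with Fisher information $J(D)$. The error in Lemma 1 is uniform in $D$, so averaging over $D$ proves the claim. ∎

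## 5. Proof of the theorem

In this section, $o(1)$ denotes a quantity satisfying $\lim_{\ell\to\infty}\limsup_{N\to\infty}|\cdot|=0$. The error $r$ of Lemma 2 is bounded and is $o(1)$ at each point. By the reverse Fatou lemma, applied in $N$ and then in $\ell$, its integral along any fixed segment is also $o(1)$.

### Reformulation

Define
$$F(\lambda)=\alpha\psi(\lambda)+\tfrac12\big(1-\sigma^2\lambda+\log(\sigma^2\lambda)\big),\qquad\lambda>0.$$
Since $\alpha(1-q)\lambda_q=1-\sigma^2\lambda_q$, we have $F(\lambda_q)=\alpha h_{\rm RS}(q)$. The function $F$ tends to $-\infty$ at $0$ and at $\infty$, so it has a maximizer $\lambda_*$. At any maximizer,
$$\sigma^2-1/\lambda_*=2\alpha\psi'(\lambda_*)=-\alpha\,m(\lambda_*).\tag{5}$$
Thus $\lambda_*=\lambda_q$ for $q=1-m(\lambda_*)\in[0,1]$, and so $F(\lambda_*)=\alpha h_{\rm RS}$.

The model defining $G(K,N,\sigma^2)$ differs from that of Section 1 only in having $\mathrm{Bin}(N,\ell/N)$ degrees. These converge to $\mathrm{Poi}(\ell)$ in total variation, so the two matrices can be coupled to differ in $o(K)$ columns on average. Changing column $i$ changes the entropy by at most $\log2$, because the entropy given $X_i$ does not depend on that column. Moreover, (3) and (4) give
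$$|G(k,n,\sigma^2)-G(K,N,\sigma^2)|\le|k-K|\log2+|n-N|\,\frac K{2N\sigma^2}.$$
For $k\sim\mathrm{Poi}(\alpha N)$ and $n\sim\mathrm{Poi}(N)$, the right side has mean $o(N)$. Hence $\alpha h_{N,\ell}=\Phi(\alpha,1,\sigma^2)+o(1)$, and it remains to show that
$$\Phi(\alpha,1,\sigma^2)=F(\lambda_*)+o(1).$$

We integrate along two segments that end at $(\alpha,1,\sigma^2)$. On both, $a=t\alpha$ with $0<t\le1$, so $\Phi\to0$ as $t\to0$.

### Upper bound

Take $(a,b,v)=(t\alpha,\,t,\,t\sigma^2)$. By Lemma 2,
$$\begin{aligned}\frac{d\Phi}{dt}&\le\mathbb E\Big[\alpha\psi(tJ)+\tfrac12\log(\sigma^2tJ)+\tfrac12(1-\sigma^2tJ)\Big]+\alpha r\\&=\mathbb EF(tJ)+\alpha r\ \le\ F(\lambda_*)+\alpha r.\end{aligned}$$
Integrating gives $\Phi(\alpha,1,\sigma^2)\le F(\lambda_*)+o(1)$.

### Lower bound

Take $(a,b,v)=(t\alpha,\,1,\,v_t)$ with $v_t=(1-t)/\lambda_*+t\sigma^2$. By (5), $\dot v_t=2\alpha\psi'(\lambda_*)$. Lemma 2 and the convexity of $\psi$ give
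$$\begin{aligned}\frac{d\Phi}{dt}&=\alpha\,\mathbb E\big[\psi(J)-\psi'(\lambda_*)J\big]+\frac{\dot v_t}{2v_t}+\alpha r\\&\ge\alpha\big[\psi(\lambda_*)-\psi'(\lambda_*)\lambda_*\big]+\frac{\dot v_t}{2v_t}+\alpha r.\end{aligned}$$
By (5) again, $-\alpha\psi'(\lambda_*)\lambda_*=\frac12(1-\sigma^2\lambda_*)$. Also $\int_0^1\frac{\dot v_t}{2v_t}\,dt=\frac12\log(\sigma^2\lambda_*)$. Integrating gives $\Phi(\alpha,1,\sigma^2)\ge F(\lambda_*)+o(1)$. This proves the theorem. ∎

**Remark (zero noise).** For $\lambda\le1/\sigma$ we have $F(\lambda)\le\alpha\log2+\frac12(1+\log\sigma)$, which is negative for small $\sigma$. For $\lambda\ge1/\sigma$ we have $F(\lambda)\le\alpha\psi(1/\sigma)$. Hence $h_{\rm RS}\to0$ as $\sigma\to0$. So the zero-noise lemma of [2], which is an input there, is a consequence here. Since the entropy is nondecreasing in $\sigma$, the theorem also holds at $\sigma=0$, with limit $0$.

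## 6. A consequence: optimality of belief propagation

The proof above does not use this section. Montanari and Tse also state, without proof, that BP is asymptotically optimal for $\alpha<\alpha_{\rm s}$ [2, Theorem 2]. We derive this, reading their limit in $\ell$ as an upper limit.

**Corollary.** Let $\sigma^2>0$ and suppose that (5) has a unique solution, as it does by definition when $\alpha<\alpha_{\rm s}$. Let $P_t^{\rm BP}$ and $P^{\rm MAP}$ be the bit error rates of $t$ rounds of BP and of symbol MAP detection. Then
$$\lim_{t\to\infty}\limsup_{\ell\to\infty}\limsup_{N\to\infty}\big(P_t^{\rm BP}-P^{\rm MAP}\big)=0.$$

*Proof.* Let $B_t$ be the observations within $t$ layers of chips around user 1. We use two standard facts [17]. First, as $N\to\infty$, this neighbourhood converges in total variation to a tree in which users have $\mathrm{Poi}(\ell)$ children and chips have $\mathrm{Poi}(\alpha\ell)$ children. Second, on a tree, BP computes the posterior of $X_1$ given $B_t$.

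On the tree, put $e_t=\mathbb E\operatorname{Var}(X_1\mid B_t)$, so that $e_0=1$. After normalizing signs, $B_{t+1}$ is an experiment as in Lemma 1 with $b=1$ and $v=\sigma^2$. Here $U$ is the interference in one chip, and $T$ consists of that chip's signature entries and the observations below it. The interfering bits are independent given $T$, so $\mathbb E\operatorname{Var}(Y\mid T)=\sigma^2+\alpha e_t$. The Cramér–Rao inequality (Fisher information is at least the reciprocal of the variance) and Jensen's inequality give $J\ge1/(\sigma^2+\alpha e_t)$.

Lemma 1 also holds with the mean-square error in place of the entropy and $m$ in place of $\psi$, since that error equals $\mathbb E[1-\tanh^2(\Lambda/2)]$. Define $\gamma_0=0$ and $\gamma_{t+1}=1/(\sigma^2+\alpha m(\gamma_t))$. By induction,
$$\limsup_{\ell\to\infty}e_t\le m(\gamma_t),\qquad\limsup_{\ell\to\infty}H(X_1\mid B_t)\le\psi(\gamma_t).$$
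The sequence $\gamma_t$ increases to a solution of (5), and hence to $\lambda_*$.

Now return to the finite system. Symmetry and subadditivity give
$$H(X_1\mid\mathbb S,\mathbf Y)\ge j^{-1}H(X_1,\dots,X_j\mid\mathbb S,\mathbf Y).$$
The last entropy is the difference between the conditional entropies of the systems with $K$ and $K-j$ users. Take $j=\lfloor\epsilon N\rfloor$, write $F_\beta$ for $F$ at load $\beta$, and let $\mu_\epsilon$ maximize $F_{\alpha-\epsilon}$. The theorem gives
$$\liminf_{\ell\to\infty}\liminf_{N\to\infty}H(X_1\mid\mathbb S,\mathbf Y)\ge\frac{F_\alpha(\mu_\epsilon)-F_{\alpha-\epsilon}(\mu_\epsilon)}\epsilon=\psi(\mu_\epsilon).$$
The numbers $\mu_\epsilon$ lie in $[1/(\sigma^2+\alpha),1/\sigma^2]$, and each of their limit points as $\epsilon\to0$ solves (5). So $\mu_\epsilon\to\lambda_*$.

It follows that $H(X_1\mid B_t)-H(X_1\mid\mathbb S,\mathbf Y)$ vanishes in the stated order of limits. This difference is the mean relative entropy between the two posteriors of $X_1$. By Pinsker's inequality, their mean total variation distance vanishes too. The error rate of the optimal decision from a posterior $(\pi,1-\pi)$ is $\mathbb E\min(\pi,1-\pi)$, so the difference of the error rates vanishes as well. ∎
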